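\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,mathtools}
\title{A direct proof of a Minkowski theorem for pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cl}{{\rm cl}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\oh}{\overline h}
\newcommand{\oV}{\overline V}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Schneider has found a growth condition under which a possibly infinite measure is the surface area measure of a pseudo-cone of finite covolume. We give a short, self-contained proof. The pseudo-cone is obtained in one step, as a maximizer of the integral of the absolute support function minus the covolume. The measure is not approximated, and no earlier Minkowski type theorem is used. A small addition to the argument gives a necessary and sufficient condition.
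\end{abstract}

\section{Introduction}\label{sec1}

Let $C\subset\R^n$, $n\ge 2$, be a pointed closed convex cone with interior points. A {\em $C$-pseudo-cone} is a nonempty closed convex set $K\subset C$ which has recession cone $C$ and avoids the origin $o$. It is {\em $C$-close} if its {\em covolume} $\oV(K)\coloneqq V_n(C\setminus K)$ is finite, where $V_n$ is Lebesgue measure. With the polar cone $C^\circ$ of $C$ and the unit sphere $S^{n-1}$, we put
$$ \Omega\coloneqq S^{n-1}\cap{\rm int}\,C^\circ.$$
For a Borel set $\omega\subset\Omega$, let $S_{n-1}(K,\omega)$ be the $(n-1)$-dimensional Hausdorff measure of the set of boundary points of $K$ with an outer normal vector in $\omega$. This defines the {\em surface area measure} of $K$. Its total mass can be infinite.

Minkowski's problem for $C$-close sets asks which measures arise in this way. Schneider showed that every nonzero finite measure does, first for compact support \cite{Sch18} and then in general \cite{Sch21}. In \cite[Thm. 1]{Sch24a} he admitted infinite measures, as follows. Here $\delta_C(u)$ is the spherical distance from $u\in\Omega$ to the boundary $\partial\Omega$ of $\Omega$ in $S^{n-1}$.

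\begin{theorem}[Schneider]\label{T1}
Every nonzero Borel measure $\varphi$ on $\Omega$ with
\begin{equation}\label{1.1}
\int_\Omega\delta_C^{1/n}\,\D\varphi<\infty
\end{equation}
is the surface area measure of a $C$-close pseudo-cone.
\end{theorem}

The proof in \cite{Sch24a} truncates $\varphi$, solves the truncated problems by the existence theorem of \cite{Sch18}, and passes to the limit. Besides an estimate for support functions, this requires a selection theorem for pseudo-cones, upper and lower bounds for their distances from the origin, uniform convergence of support functions, and the weak continuity of surface area measures. Ai, Ye and Zhu \cite{AYZ26} use the same scheme for the $L_p$ problem with finite measures.

The problem can also be written as a Dirichlet problem for the Monge--Amp\`ere equation; see Semenov and Zhao \cite{SZ24}. By work of Lu and Zeriahi and of L\^e (see \cite[Thm. 1.1(ii)]{Le26}), that problem is solvable as soon as the first power of the boundary distance is integrable. This statement does not include finiteness of the covolume, and the proof in \cite{Le26} again truncates the measure. Closer to our approach is L\^e's treatment of related equations by minimization among all convex functions of finite energy \cite[Thms. 1.1(i), 1.3]{Le26}. There, the first variation is computed with the theory of mixed Monge--Amp\`ere measures. Up to a constant factor, this energy is a covolume; see Zhou \cite[Lem. 2.2]{Zho26}.

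We prove Theorem \ref{T1} by maximizing
\begin{equation}\label{1.2}
\Phi(K)\coloneqq\int_\Omega\oh_K\,\D\varphi-\oV(K)
\end{equation}
over all $C$-close sets, where $\oh_K$ is the negative of the support function. Two observations make this short. To find a maximizer, pointwise convergence of support functions is enough. Further, a compactly supported perturbation of $\oh_K$ moves only a bounded part of $K$, so that the first variation is elementary even if $S_{n-1}(K,\cdot)$ is infinite. Only textbook facts on convexity and integration are used.

The ingredients have the following origins. The variation of Wulff shapes is Aleksandrov's method (see \cite[Sec. 7.5]{Sch14}), which was brought to cones in \cite{Sch18}. A functional of the form (\ref{1.2}) was used by Bonsante and Fillastre \cite{BF17} in a cocompact Lorentzian setting. Lemma \ref{L1} is the estimate of \cite[Sec. 5]{Sch24a}, for which we give a shortened proof. In Lemma \ref{L2} we differentiate a maximum in the manner of Gangbo \cite{Gan94}. A similar argument with radial functions is due to Huang, Lutwak, Yang and Zhang \cite{HLYZ16}, and was adapted in \cite{Sch24b} to pseudo-cones with $C\setminus K$ bounded.

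After the preliminaries of Section \ref{sec2}, the two lemmas are proved in Section \ref{sec3}, and Theorem \ref{T1} in Section \ref{sec4}. The supplementary Section \ref{sec5} contains a necessary and sufficient condition.

\section{Preliminaries on Wulff shapes}\label{sec2}

Let $\K$ be the family of nonempty closed convex sets $K\subseteq C$ with $K+C\subseteq K$ and $\oV(K)<\infty$. It consists of the $C$-close pseudo-cones and of $C$ itself, which is the only member containing $o$. For $K\in\K$, let
$$ \oh_K(u)\coloneqq\inf\{-\langle x,u\rangle:x\in K\},\qquad u\in C^\circ.$$
This function is nonnegative, positively homogeneous, concave and upper semicontinuous, and it is bounded on $\cl\Omega=S^{n-1}\cap C^\circ$.

To each compact set $\omega\subset\Omega$ there is, by compactness, a number $\varepsilon>0$ with
\begin{equation}\label{2.1}
\langle x,u\rangle\le-\varepsilon\|x\|\quad\mbox{for }x\in C,\ u\in\omega.
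\end{equation}
Hence, if $K\ne C$, then $\oh_K$ has a positive lower bound on $\omega$. Also, a point $x\in\partial K$ with outer normal vector $u\in\omega$ satisfies $\varepsilon\|x\|\le\oh_K(u)$. These points thus form a bounded set, and $S_{n-1}(K,\omega)<\infty$.

The {\em Wulff shape} of a bounded function $g:\cl\Omega\to[0,\infty)$ is the closed convex set
$$ [g]\coloneqq\{x\in\R^n:\langle x,u\rangle+g(u)\le 0\mbox{ for all }u\in\cl\Omega\}.$$
We fix a unit vector $e\in{\rm int}\,C$ and put $a(u)\coloneqq-\langle e,u\rangle$, which is positive on $\cl\Omega$. For $y\in e^\perp$ and $s\in\R$, we have $y+se\in[g]$ if and only if $s$ is at least
\begin{equation}\label{2.2}
f(y)\coloneqq\sup_{u\in\cl\Omega}\frac{\langle y,u\rangle+g(u)}{a(u)}.
\end{equation}
Thus $[g]$ is the epigraph of a convex Lipschitz function on $e^\perp$; in particular, it is not empty. Clearly $[g]+C\subseteq[g]\subseteq C^{\circ\circ}=C$. Hence, if $[g]$ has finite covolume, then $[g]\in\K$, and $\oh_{[g]}\ge g$ by definition.

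Conversely, let $K\in\K$. Since $K+C\subseteq K$, all outer normal vectors of $K$ lie in $C^\circ$, and therefore $K=[\oh_K]$. Let $f_K$ be the function (\ref{2.2}) for $g=\oh_K$. At almost every $y\in e^\perp$ it is differentiable, and then $K$ has a unique outer unit normal vector $\nu(y)$ at $y+f_K(y)e$. The area element of the graph is $(1+\|\nabla f_K(y)\|^2)^{1/2}\,\D y=\D y/a(\nu(y))$. It follows that
\begin{equation}\label{2.3}
\int_\Omega\eta\,\D S_{n-1}(K,\cdot)=\int_{e^\perp}\frac{\eta(\nu(y))}{a(\nu(y))}\,\D y
\end{equation}
for every nonnegative or integrable Borel function $\eta$ on $\Omega$, extended by $0$ to $\partial\Omega$.

\section{Two lemmas on the covolume}\label{sec3}

The first lemma explains the exponent in (\ref{1.1}).

\begin{lemma}\label{L1}
There is a constant $c$, depending only on $C$, such that
$$ \oh_K(u)\le c\,\oV(K)^{1/n}\,\delta_C(u)^{1/n}\quad\mbox{for }K\in\K,\ u\in\Omega.$$
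\end{lemma}

\begin{proof}
Fix a ball $B\subset C$, of radius $r>0$, all of whose points have norm less than $1/2$. Write $\delta=\delta_C(u)$ and $s=\oh_K(u)$; we may assume $s>0$. Choose $v\in\partial\Omega$ at spherical distance $\delta$ from $u$, and an outer unit normal vector $w$ of the cone $C^\circ$ at $v$. Then $w\in C$ and $\langle w,v\rangle=0$, so that $|\langle w,u\rangle|\le\|u-v\|\le\delta$. Consequently, each point $x$ of
$$ sB+\{\lambda w:0\le\lambda\le s/(2\delta)\}$$
lies in $C$ and satisfies $|\langle x,u\rangle|<s$, hence it lies in $C\setminus K$. The displayed set contains a right circular cylinder of radius $sr$ and height $s/(2\delta)$. Therefore $\oV(K)\ge\kappa_{n-1}r^{n-1}s^n/(2\delta)$, where $\kappa_{n-1}$ is the volume of the $(n-1)$-dimensional unit ball.
\end{proof}

The second lemma is Aleksandrov's variational formula, for an arbitrary $C$-close set.

\begin{lemma}\label{L2}
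Let $K\in\K\setminus\{C\}$, and let $\eta$ be a continuous function on $\cl\Omega$ with support in $\Omega$. For small $|t|$, the function $\oh_K+t\eta$ is nonnegative and $K_t\coloneqq[\oh_K+t\eta]$ belongs to $\K$. Moreover,
$$ \lim_{t\to0}\frac{\oV(K_t)-\oV(K)}{t}=\int_\Omega\eta\,\D S_{n-1}(K,\cdot).$$
\end{lemma}

\begin{proof}
Let $\omega$ be the support of $\eta$, and let $\varepsilon$ be as in (\ref{2.1}). Since $\oh_K$ is bounded and has a positive lower bound on $\omega$, there is a number $R$ with $0\le\oh_K+t\eta\le\varepsilon R$ for all small $|t|$. By (\ref{2.1}), a point $x\in C$ with $\|x\|>R$ satisfies the defining inequalities of $K_t$ with $u\in\omega$. The remaining inequalities do not depend on $t$. Thus $K_t$ and $K$ coincide outside the ball of radius $R$ about $o$. In particular, $K_t\in\K$, the functions $f_t\coloneqq f_{K_t}$ satisfy $f_t(y)=f_0(y)$ for $\|y\|>R$, and
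\begin{equation}\label{3.1}
\frac{\oV(K_t)-\oV(K)}{t}=\int_{e^\perp}\frac{f_t(y)-f_0(y)}{t}\,\D y.
\end{equation}

Fix a point $y$ at which $f_0$ is differentiable, and define on $\cl\Omega$
$$ F(u)\coloneqq\frac{\langle y,u\rangle+\oh_K(u)}{a(u)},\qquad\psi(u)\coloneqq\frac{\eta(u)}{a(u)}.$$
By (\ref{2.2}), $f_t(y)$ is the supremum of the upper semicontinuous function $F+t\psi$. Let it be attained at $u_t$. The equation $F(u)=f_0(y)$ says that $u$ is an outer normal vector of $K$ at $y+f_0(y)e$, so $u_0=\nu(y)$ is the only maximum point of $F$. From $f_t(y)\ge F(u_0)+t\psi(u_0)$ and $f_0(y)\ge F(u_t)$ we get
\begin{equation}\label{3.2}
t\psi(u_0)\le f_t(y)-f_0(y)\le t\psi(u_t).
\end{equation}
Hence $F(u_t)=f_t(y)-t\psi(u_t)\to f_0(y)$ as $t\to0$. By upper semicontinuity, every cluster point of $u_t$ for $t\to 0$ maximizes $F$, which means that $u_t\to\nu(y)$.

Now (\ref{3.2}) shows that the integrand in (\ref{3.1}) is bounded by $\max|\psi|$ and tends to $\psi(\nu(y))$, for almost all $y$. Since it vanishes for $\|y\|>R$, dominated convergence and (\ref{2.3}) give the assertion.
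\end{proof}

\section{Prescribing the surface area measure}\label{sec4}

We shall use that a pointwise bounded sequence of real concave functions on an open convex set has a pointwise convergent subsequence \cite[Thm. 10.9]{Roc70}.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L1} and (\ref{1.1}), there is a constant $A$ with
\begin{equation}\label{4.1}
\int_\Omega\oh_L\,\D\varphi\le A\,\oV(L)^{1/n}\quad\mbox{for all }L\in\K.
\end{equation}
The functional (\ref{1.2}) thus satisfies $\Phi\le A\oV^{1/n}-\oV$ on $\K$. Since $n\ge2$, its supremum $m$ is finite, and $\oV$ is bounded on each set on which $\Phi$ is bounded below.

Take any $L\in\K\setminus\{C\}$, for instance $L=\{x\in C:\langle x,u\rangle\le-1\}$ with some $u\in\Omega$. The function $\oh_L$ has a positive lower bound on each compact subset of $\Omega$, so (\ref{4.1}) shows that $\varphi$ is finite on compact sets. Since $\varphi\ne0$, we also have
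$$ \Phi(\lambda L)=\lambda\int_\Omega\oh_L\,\D\varphi-\lambda^n\oV(L)>0$$
for small $\lambda>0$. Hence $m>0=\Phi(C)$.

We show that $m$ is attained. Choose $K_j\in\K$ with $\Phi(K_j)\to m$. The covolumes $\oV(K_j)$ are bounded, so Lemma \ref{L1} gives a constant $c'$ with
\begin{equation}\label{4.2}
0\le\oh_{K_j}\le c'\delta_C^{1/n}\quad\mbox{on }\Omega,\mbox{ for all }j.
\end{equation}
By homogeneity, the concave functions $\oh_{K_j}$ are pointwise bounded on ${\rm int}\,C^\circ$. Passing to a subsequence, we may assume that they converge pointwise on $\Omega$ to a bounded function $g\ge 0$. Put $g=0$ on $\partial\Omega$ and $K\coloneqq[g]$. If $x\in C\setminus K$, then $\langle x,u\rangle+g(u)>0$ for some $u$, necessarily in $\Omega$, and hence $x\in C\setminus K_j$ for all large $j$. Fatou's lemma yields
$$ \oV(K)\le\liminf_{j\to\infty}\oV(K_j),$$
so that $K\in\K$. By (\ref{4.2}), (\ref{1.1}) and dominated convergence,
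\begin{equation}\label{4.3}
\int_\Omega\oh_K\,\D\varphi\ge\int_\Omega g\,\D\varphi=\lim_{j\to\infty}\int_\Omega\oh_{K_j}\,\D\varphi.
\end{equation}
It follows that $\Phi(K)=m$. In particular $K\ne C$, that is, $K$ is a $C$-close pseudo-cone.

Finally, let $\eta$ and $K_t$ be as in Lemma \ref{L2}. From $\Phi(K_t)\le\Phi(K)$ and $\oh_{K_t}\ge\oh_K+t\eta$ we obtain
$$ \oV(K_t)-\oV(K)\ge t\int_\Omega\eta\,\D\varphi$$
for small $t$ of either sign. Lemma \ref{L2} therefore gives
$$ \int_\Omega\eta\,\D S_{n-1}(K,\cdot)=\int_\Omega\eta\,\D\varphi.$$
This holds for every continuous $\eta$ with compact support in $\Omega$, and both measures are finite on compact sets. Hence $S_{n-1}(K,\cdot)=\varphi$.
\end{proof}

\section{A necessary and sufficient condition}\label{sec5}

Condition (\ref{1.1}) was used only to obtain (\ref{4.1}) and the integrable majorant needed for (\ref{4.3}). The second use can be avoided. The resulting criterion is not an explicit growth condition; it is the analogue of Cegrell's \cite{Ceg98} description of the complex Monge--Amp\`ere measures of finite energy.

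\begin{theorem}\label{T2}
A nonzero Borel measure $\varphi$ on $\Omega$ is the surface area measure of a $C$-close pseudo-cone if and only if {\rm(\ref{4.1})} holds with some finite constant $A$.
\end{theorem}

\begin{proof}
Assume (\ref{4.1}). For $K,L\in\K$, the sets $K\cap L$ and $M\coloneqq{\rm cl\,conv}(K\cup L)$ belong to $\K$, and
$$ \oh_{K\cap L}\ge\max\{\oh_K,\oh_L\},\qquad\oh_M=\min\{\oh_K,\oh_L\},$$
$$ \oV(K\cap L)+\oV(M)\le\oV(K)+\oV(L).$$
Since $\Phi(M)\le m$, this gives $\Phi(K\cap L)\ge\Phi(K)+\Phi(L)-m$. Choose the maximizing sequence so that $\Phi(K_j)\ge m-2^{-j}$. Then the sets $L_k\coloneqq K_1\cap\dots\cap K_k$ satisfy $\Phi(L_k)\ge m-\sum_{j\le k}2^{-j}>m-1$, hence their covolumes are bounded. By (\ref{4.1}) and monotone convergence, $\sup_k\oh_{L_k}$ is $\varphi$-integrable. It majorizes every $\oh_{K_j}$, so (\ref{4.3}) remains true, and the rest of Section \ref{sec4} applies unchanged.

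Conversely, let $\varphi=S_{n-1}(K,\cdot)$ with $K\in\K$. Let $L\in\K$ and $N\coloneqq2(K\cap L)$, so that $\oh_N\ge\oh_K+\oh_L$. We insert the normal vector $\nu(y)$ of $K$ into formula (\ref{2.2}) for $f_N$ (compare \cite[Prop. 2.1]{Zho26}) and find
$$ f_N(y)-f_K(y)\ge\frac{\oh_L(\nu(y))}{a(\nu(y))}\ge0\quad\mbox{for almost all }y\in e^\perp.$$
Integration and (\ref{2.3}) yield
$$ \int_\Omega\oh_L\,\D\varphi\le V_n(K\setminus N)\le\oV(N)\le2^n\bigl(\oV(K)+\oV(L)\bigr).$$
If $\oV(L)=1$, this is (\ref{4.1}) with $A=2^n(\oV(K)+1)$. The case $L=C$ is trivial, and all other cases follow by a dilatation.
\end{proof}

\end{document}
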